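\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill\rule{2mm}{2mm}\par\medbreak}
\newenvironment{main}[1]{\par\bigskip\noindent{\bf Theorem #1.}\ \itshape}{\par\bigskip}

\begin{document}
\title{The number of heavy-tailed measurements\\ needed for sparse recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
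Suppose that a random vector in $\R^n$ satisfies a small-ball condition and that the $L_q$ norms of its coordinates grow at most like $q^\alpha$ for $2\leq q\leq p$. We prove that Basis Pursuit recovers every $s$-sparse vector from $O(s\log(en/s)+\sqrt{s}\,p^\alpha n^{1/p})$ independent measurements, and that this is sharp for all $s\geq2$ and $2\leq p\leq\log n$. In particular, $2\log n/\log\log n$ subgaussian moments always give the Gaussian number of measurements, which closes the gap left by Lecu\'e and Mendelson, and boundedly many moments do so when $s$ is a power of $n$. For matrices with iid centered entries of variance one, we determine the necessary and sufficient number of measurements for each individual distribution, up to factors that depend only on the small-ball constants.
\end{abstract}

\section{Introduction and main results}

A sparse vector can be recovered efficiently from far fewer random linear measurements than it has coordinates. This is the starting point of Compressed Sensing (see the book \cite{FR}), and for Gaussian measurements the required number is well understood. The question studied here is how that number changes when the measurements have heavy tails.

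Let $X=(x_j)_{j=1}^n$ be a random vector, let $X_1,\dots,X_N$ be independent copies of $X$, and let $\Gamma$ be the matrix with rows $X_i/\sqrt N$. We write $\Sigma_s$ for the set of vectors in $\R^n$ with at most $s$ nonzero coordinates. Throughout, $1\leq s\leq n$ and
$$
L=\log(en/s).
$$

\begin{Definition}
The matrix $\Gamma$ has the \textbf{exact reconstruction property} ER($s$) if each $x_0\in\Sigma_s$ is the only solution of the Basis Pursuit problem $\min\{\|t\|_1:\Gamma t=\Gamma x_0\}$.
\end{Definition}

For $s\geq2$, ER($s$) forces $N\gtrsim sL$, and a Gaussian matrix attains this bound. We therefore call $sL$ the \emph{optimal number of measurements}. For heavy-tailed matrices, the role of concentration is played by the following assumption.

\begin{Definition}
The vector $X$ satisfies the \textbf{small-ball condition} in $\Sigma_k$ with constants $0<u,\beta\leq1$ if $P(|\inr{X,t}|>u\|t\|_2)\geq\beta$ for all nonzero $t\in\Sigma_k$. We call $X$ \textbf{$(s,u,\beta)$-admissible} if this holds for $k=\min\{n,\lceil256s/(u^2\beta)\rceil\}$ and $\|x_j\|_{L_2}\leq1$ for every $j$.
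\end{Definition}

The coordinates of an admissible vector may be dependent and need not be centered. Consider in addition the moment assumption
\begin{equation}\label{eq:moments}
\|x_j\|_{L_q}\leq\kappa q^\alpha\qquad\text{for }1\leq j\leq n\text{ and }2\leq q\leq p,
\end{equation}
and regard $u,\beta,\kappa,\alpha$ as constants. Lecu\'e and Mendelson \cite[Theorem~A]{LM} proved that a small-ball condition on sparse vectors, together with \eqref{eq:moments} for $p\sim\log n$, gives ER($s$) once $N\gtrsim sL+(\log n)^{\max\{4\alpha-1,1\}}$. They also showed that $c\log n/\log\log n$ subgaussian moments are not enough for the optimal number of measurements. Dirksen, Lecu\'e and Rauhut \cite{DLR} replaced $4\alpha-1$ by $2\alpha-1$ for iid coordinates. Abdalla and K\"ummerle \cite{AK} then lowered the number of moments to $p\sim L$, with $N\gtrsim sL+L^{2\alpha-1}$. To our knowledge, theirs is the weakest moment assumption that was known to suffice. Related bounds on restricted eigenvalues appear in \cite{Ol,GM}, and the recent examples in \cite{FXZT,Zh} show that for general cones a small-ball condition alone does not give the Gaussian sample size.

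These results leave three questions open. Where between $\log n/\log\log n$ and $\log n$ does the required number of moments lie? How many measurements are needed when there are fewer moments? And how many are needed for one given distribution? Our first result addresses the first two.

\begin{main}{A}
There is an absolute constant $c_1$, and for $\alpha\geq0$ and $0<u,\beta\leq1$ there is a constant $c_2=c_2(\alpha,u,\beta)$, with the following property. Let $X$ be $(s,u,\beta)$-admissible and satisfy \eqref{eq:moments} for some $p\geq2$ and $\kappa\geq1$. If
$$
N\geq c_2\kappa\Big(s\log\frac{en}{s}+\sqrt s\,p^\alpha n^{1/p}\Big),
$$
then $\Gamma$ satisfies ER($s$) with probability at least $1-\exp(-c_1\beta^2N)$.
\end{main}

For $p=\max\{2,L\}$ one has $\sqrt s\,p^\alpha n^{1/p}\lesssim_\alpha sL+L^{2\alpha-1}$, so Theorem~A contains the three bounds quoted above. Smaller values of $p$ give the following.
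\begin{itemize}
\item If $\alpha=1/2$, then $p=2\log n/\log\log n$ moments yield the optimal number of measurements for every $s$. Indeed, $\sqrt p\,n^{1/p}\lesssim\log n\leq2\sqrt sL$.
\item If $s\geq n^{\delta}$ for a fixed $0<\delta<1$, then $2/\delta$ moments yield the optimal number of measurements. At $s=n^\delta$, the earlier results ask for a multiple of $\log n$.
\item With no moment beyond the second, $N\sim\sqrt{sn}$ measurements suffice.
\end{itemize}

Theorem~A is derived from a statement about tails. It involves a quantile of $\|X\|_\infty$ and the following parameter, which is a truncated subexponential constant at scale $\sqrt s$.

\begin{Definition}\label{def:Lambda}
Let $\Lambda=\Lambda(X,s)$ be the smallest number $\Lambda\geq1$ for which
$$
P\big(|x_j|>\Lambda\sqrt s\,\tau\big)\leq\frac{e^{-\tau}}{s}\qquad\text{for }1\leq j\leq n\text{ and }1\leq\tau\leq L/8 .
$$
\end{Definition}

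In particular, $\Lambda=1$ if $L<8$. When $\|x_j\|_{L_2}\leq1$ for all $j$, Chebyshev's inequality gives $\Lambda\leq e^{L/16}$.

\begin{main}{B}
There are absolute constants $c_0,c_1$ with the following property. Let $X$ be $(s,u,\beta)$-admissible and let $M$ satisfy $P(\|X\|_\infty>M)\leq\beta/4$. If
$$
N\geq\frac{c_0}{u^2\beta^2}\Big(\Lambda s\log\frac{en}{s}+\sqrt s\,M\Big),
$$
then $\Gamma$ satisfies ER($s$) with probability at least $1-\exp(-c_1\beta^2N)$.
\end{main}

The argument in \cite{LM} needs every column of $\Gamma$ to have a bounded Euclidean norm, and a single large entry destroys that. We use instead the fact that ER($s$) depends only on $\ker\Gamma$, so that each row may be multiplied by a weight that damps its largest entry. The small-ball method of \cite{Me,KM} is then applied to the weighted rows. In contrast to procedures that truncate the design, such as \cite{We}, the weights appear only in the proof: the matrix and the decoder are unchanged.

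The next result shows that the bound in Theorem~A has the right order.

\begin{main}{C}
For every $\alpha\geq0$ there is $c(\alpha)>0$ with the following property. For $2\leq p\leq\log n$ there is a symmetric random vector $X\in\R^n$ with identity covariance that satisfies \eqref{eq:moments} with $\kappa=2$ and the small-ball condition in $\R^n$ with $u=1/6$ and $\beta=1/8$, and for which the following holds. If $2\leq s\leq n$ and
$$
N\leq c(\alpha)\Big(s\log\frac{en}{s}+\sqrt s\,p^\alpha n^{1/p}\Big),
$$
then ER($s$) fails with probability at least $3/4$.
\end{main}

Thus, in this range, \eqref{eq:moments} guarantees the optimal number of measurements if and only if $p^\alpha n^{1/p}\lesssim\sqrt sL$. Taking $s=2$ shows that the constant $2$ in $2\log n/\log\log n$ cannot be lowered. For bounded $s$ and $\alpha=1/2$, a lower bound of order $\sqrt p\,(n/\log n)^{1/p}$ was already given in \cite[Theorem~C$'$]{LM}. It is therefore the negative result of \cite{LM} that had the correct number of moments.

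We turn to the third question. Let $X$ have iid coordinates, distributed as a centered random variable $x$ of variance one. In this case the small-ball condition amounts to a lower bound on $\E|x|$. Define the harmonic mean
\begin{equation}\label{eq:N}
\cN(x,n,s)=\left(\E\,\frac{1}{\Lambda s\log(en/s)+\sqrt s\,\|X\|_\infty}\right)^{-1}.
\end{equation}

\begin{main}{D}
For every $0<\mu\leq1$ there are positive constants $c_0,c_1,c_2$, depending only on $\mu$, with the following property. Let $x$ be centered, with $\E x^2=1$ and $\E|x|\geq\mu$, and let the coordinates of $X$ be independent copies of $x$. Let $2\leq s\leq n$ and $\cN=\cN(x,n,s)$.
\begin{enumerate}
\item If $N\geq c_0\cN$, then ER($s$) holds with probability at least $1-\exp(-c_1sLN/\cN)$.
\item If $N\leq c_2\cN$, then ER($s$) fails with probability at least $1/2$.
\end{enumerate}
\end{main}

The law of $x$ may depend on $n$ and $s$, and no symmetry or regularity is assumed. By \eqref{eq:N}, the optimal number of measurements is attained exactly when, for some constant $C$,
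$$
\Lambda\leq C\qquad\text{and}\qquad P\big(|x|>C\sqrt sL\big)\leq C/n .
$$
Here are three examples. In the last two, $x$ is the variable used in \cite{LM}: it is symmetric and, before normalization, $|x|$ equals $1+R$ with probability $\delta\leq R^{-2}$ and equals $1$ otherwise.
\begin{itemize}
\item For a normalized Student variable with $p>2$ degrees of freedom, $\cN$ is equivalent to $sL+\sqrt s\,n^{1/p}$, with constants that depend on $p$.
\item If $s=2$, $R=\log n$ and $\delta=R^{-2}$, then $\cN\sim\log^2n/\log\log n$, although $\|X\|_\infty\lesssim\log n$. Hence $\Lambda$ cannot be omitted.
\item If $1/n\leq\delta\leq e^{-L/8}/s$ and $R\geq\sqrt sL$, then $\cN\sim\min\{(1-\delta)^{-n}sL,\sqrt sR\}$. Hence the harmonic mean cannot be replaced by the mean or the median.
\end{itemize}

\begin{Remark}
The upper bounds hold for $s=1$ as well. The restriction $s\geq2$ in the lower bounds is shared by the classical estimate $N\gtrsim sL$: a matrix with two rows satisfies ER($1$) if its columns are pairwise non-parallel unit vectors.
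\end{Remark}

The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:noise} records the consequences for noisy measurements.

We write $a\lesssim b$ if $a\leq Cb$ for an absolute constant $C$, add a subscript if $C$ depends on a parameter, and write $a\sim b$ for a two-sided estimate. The unit ball of $\ell_q^n$ is $B_q^n$, the Euclidean sphere is $S^{n-1}$, and $t_S$ is the restriction of $t$ to the set of coordinates $S$. The symbols $\eps_1,\eps_2,\dots$ denote independent symmetric signs that are independent of everything else.

\section{Proof of Theorems A, B and of the first part of Theorem D}\label{sec:upper}

Set $T_s=2\sqrt sB_1^n\cap S^{n-1}$. If $\ker\Gamma$ does not meet $T_s$, then ER($s$) holds. Indeed, let $x_0$ be supported on $S$ with $|S|\leq s$, and let $0\neq h\in\ker\Gamma$. Then $2\|h_S\|_1\leq2\sqrt s\|h\|_2<\|h\|_1$, so that
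$$
\|x_0+h\|_1\geq\|x_0\|_1+\|h\|_1-2\|h_S\|_1>\|x_0\|_1 .
$$

We first extend the small-ball condition from sparse vectors to $T_s$. As in \cite{Ol,LM}, the tool is Maurey's empirical method. Here it is applied to the law of $X$ instead of the sample, so second moments are enough.

\begin{Lemma}\label{lem:maurey}
If $X$ is $(s,u,\beta)$-admissible, then $P(|\inr{X,t}|>u/2)\geq\beta/2$ for every $t\in T_s$.
\end{Lemma}

\begin{pf}
We may assume that $k<n$, so $k\geq256s/(u^2\beta)$. Let $Y$ be independent of $X$ and equal to $\|t\|_1{\rm sgn}(t_j)e_j$ with probability $|t_j|/\|t\|_1$. Let $Z$ be the average of $k$ independent copies of $Y$. Since $\E Y=t$, both $\E\|Z-t\|_2^2$ and $\E\inr{X,Z-t}^2$ are at most $\|t\|_1^2/k$. Hence some $z\in\Sigma_k$ satisfies
$$
\|z-t\|_2^2+\E\inr{X,z-t}^2\leq8s/k\leq u^2\beta/32 .
$$
Then $\|z\|_2\geq3/4$ and $P(|\inr{X,z}|>3u/4)\geq\beta$, while $P(|\inr{X,z-t}|>u/4)\leq\beta/2$ by Chebyshev's inequality.
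\end{pf}

In the next two statements, $X$ is any random vector with $\|x_j\|_{L_2}\leq1$ for all $j$. Put $K=\Lambda\sqrt s$, fix $M\geq KL$, and define
$$
\omega=\min\{1,M/\|X\|_\infty\},\qquad \omega_i=\min\{1,M/\|X_i\|_\infty\},\qquad m=N\,\E\omega .
$$
The number $m$ acts as the effective sample size. We assume that weighting does not enlarge the tails of the coordinates:
\begin{equation}\label{eq:weight}
\E\,\omega g(|x_j|)\leq2\,\E\omega\cdot\E g(|x_j|)\quad\text{for every $j$ and every nondecreasing $g\geq0$.}
\end{equation}

\begin{Lemma}\label{lem:width}
Assume \eqref{eq:weight} and let $\xi=\sum_{i=1}^N\eps_i\omega_iX_i$. For every $0<\theta\leq1$,
$$
\E\sup_{t\in T_s}|\inr{\xi,t}|\leq60\,\theta m+48\sqrt sM/\theta .
$$
\end{Lemma}

\begin{pf}
Let $\phi(y)=\cosh y-1$. For $y\geq0$ and $0\leq a\leq1$ we have $\phi(ay)\leq a^2\phi(y)$ and $\phi(y)\leq\phi'(y)\leq ye^y$. Set $\lambda=L/(16M)$ and $y_0=KL/8$, so that $\lambda K\leq1/16$. Since $\lambda\omega|x_j|\leq L/16$,
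\begin{equation}\label{eq:split}
\phi(\lambda\omega x_j)\leq\omega\Big(\phi\big(\lambda\min\{|x_j|,y_0\}\big)+\lambda e^{L/16}|x_j|\IND_{\{|x_j|>y_0\}}\Big).
\end{equation}

The expectation of the first term in the bracket is at most
$$
\lambda^2\int_0^{y_0}ye^{\lambda y}P(|x_j|>y)\,dy .
$$
The range $y\leq K$ contributes at most $\lambda^2$. For $y=K\tau$ with $1\leq\tau\leq L/8$, the geometric mean of Chebyshev's bound and the bound in Definition~\ref{def:Lambda} gives $P(|x_j|>y)\leq e^{-\tau/2}/(y\sqrt s)$. This range therefore contributes at most
$$
\frac{\lambda^2K}{\sqrt s}\int_1^\infty e^{-7\tau/16}d\tau\leq\frac{2\lambda^2K}{\sqrt s}.
$$
The two contributions add up to at most $3\lambda^2K/\sqrt s\leq\lambda/\sqrt s$.

For the second term,
$$
\E|x_j|\IND_{\{|x_j|>y_0\}}\leq P(|x_j|>y_0)^{1/2}\leq14e^{-L/16}/\sqrt s .
$$
The last step follows from Definition~\ref{def:Lambda} if $L\geq8$, and from Chebyshev's inequality and $y_0\geq\sqrt s/8$ if $L<8$. The bracket in \eqref{eq:split} is nondecreasing in $|x_j|$, so \eqref{eq:weight} yields $\E\phi(\lambda\omega x_j)\leq30\lambda\,\E\omega/\sqrt s$. With $\nu=\theta\lambda$, it follows that
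$$
\E e^{\pm\nu\xi_j}=\big(1+\E\phi(\nu\omega x_j)\big)^N\leq\exp\big(30\,\theta\nu m/\sqrt s\big).
$$

Let $b=30\theta m/\sqrt s+L/\nu$. As $y^2\leq e^y$ for $y\geq0$,
$$
\E(|\xi_j|-b)_+^2\leq\nu^{-2}e^{-\nu b}\,\E e^{\nu|\xi_j|}\leq2\nu^{-2}e^{-L}\leq\nu^{-2}s/n .
$$
For $t\in T_s$ we have $|\inr{\xi,t}|\leq2\sqrt s\,b+\big(\sum_j(|\xi_j|-b)_+^2\big)^{1/2}$. The expected supremum is thus at most $2\sqrt s\,b+\sqrt s/\nu\leq60\theta m+3\sqrt sL/\nu$, and $L/\nu=16M/\theta$.
\end{pf}

\begin{Proposition}\label{prop:upper}
There is an absolute constant $C$ with the following property. Assume \eqref{eq:weight}, and assume that for some $0<u,\beta\leq1$,
\begin{equation}\label{eq:wsb}
\E\,\omega\IND_{\{|\inr{X,t}|>u\}}\geq\beta\,\E\omega\qquad\text{for every }t\in T_s .
\end{equation}
If $m\geq C\sqrt sM/(u\beta)^2$, then with probability at least $1-\exp(-\beta^2m/25)$,
$$
\inf_{t\in T_s}\sum_{i=1}^N|\inr{X_i,t}|\geq\frac{u\beta m}{2}.
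$$
\end{Proposition}

\begin{pf}
Let $f_t(X)=\omega\min\{|\inr{X,t}|,u\}$. Then $0\leq f_t\leq u$, $N\E f_t\geq u\beta m$ and $N\E f_t^2\leq u^2m$. It is enough to show that
$$
\Delta=\sup_{t\in T_s}\sum_{i=1}^N\big(\E f_t-f_t(X_i)\big)\leq u\beta m/2
$$
with the stated probability. The quantity $f_t(X_i)=\min\{|\inr{\omega_iX_i,t}|,u\omega_i\}$ is a $1$-Lipschitz function of $\inr{\omega_iX_i,t}$ that vanishes at $0$. Symmetrization and the contraction inequality \cite[Theorem~4.12]{LT} therefore give $\E\Delta\leq4\,\E\sup_{T_s}|\inr{\xi,t}|$. By Lemma~\ref{lem:width} with $\theta=u\beta/3840$, this is at most $u\beta m/8$ if $C$ is large enough.

Bousquet's form of Talagrand's inequality \cite{Bo} states that, with probability at least $1-e^{-y}$,
$$
\Delta\leq\E\Delta+\sqrt{2y(u^2m+2u\,\E\Delta)}+uy/3 .
$$
For $y=\beta^2m/25$, the right-hand side is at most $(1/8+1/\sqrt{10}+1/75)u\beta m\leq u\beta m/2$.
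\end{pf}

\begin{pf}[Proof of Theorem B]
Define the weight with $M+KL$ in place of $M$. Then $\omega=1$ with probability at least $1-\beta/4$. Hence $\E\omega\geq3/4$, and \eqref{eq:weight} holds because $\omega\leq1$. By Lemma~\ref{lem:maurey}, \eqref{eq:wsb} holds with constants $u/2$ and $\beta/4$. Since $m\geq3N/4$, Proposition~\ref{prop:upper} applies. With probability at least $1-\exp(-c_1\beta^2N)$,
\begin{equation}\label{eq:cone}
\|\Gamma t\|_2\geq\frac1N\sum_{i=1}^N|\inr{X_i,t}|\geq\frac{u\beta}{32}\qquad\text{for every }t\in T_s,
\end{equation}
and ER($s$) follows.
\end{pf}

\begin{pf}[Proof of Theorem A]
By Markov's inequality and the union bound, one may take $M=\kappa p^\alpha(4n/\beta)^{1/p}$ in Theorem~B. It remains to prove that
\begin{equation}\label{eq:Lambda-bound}
\Lambda\sqrt s\lesssim_\alpha\kappa\big(\sqrt s+p^\alpha n^{1/p}/L\big).
\end{equation}
For $y\geq1$ let $F(y)=\min\{y,p\}^\alpha\exp(\max\{1,y/p\})$. Markov's inequality with exponent $q=\max\{2,\min\{y,p\}\}$ gives $P(|x_j|>2^\alpha\kappa F(y))\leq e^{-y}$. Therefore
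$$
\Lambda\sqrt s\leq\sqrt s+2^\alpha\kappa\max_{1\leq\tau\leq L}G(\tau),\qquad\text{where }G(\tau)=F(\tau+\log s)/\tau .
$$

If $\tau\leq p-\log s$, then $G(\tau)\lesssim_\alpha\log^\alpha(es)+\tau^{\alpha-1}\lesssim_\alpha\sqrt s+L^{\alpha-1}$. This agrees with \eqref{eq:Lambda-bound}, because $(L/p)^\alpha\lesssim_\alpha e^{L/p}\leq en^{1/p}$.

On the rest of $[1,L]$, the function $G(\tau)=p^\alpha(se^\tau)^{1/p}/\tau$ is convex, so only the endpoints matter. The point $\tau=p-\log s$ has been treated, and $G(L)=p^\alpha(en)^{1/p}/L$. The point $\tau=1$ is an endpoint only if $p\leq\log(es)$. In that case $G(1)=p^\alpha(es)^{1/p}$ is at most $4^\alpha\sqrt{es}$ for $p\leq4$ and at most $\log^\alpha(es)\,(es)^{1/4}$ for $p\geq4$. Hence $G(1)\lesssim_\alpha\sqrt s$.
\end{pf}

In Theorem~D, $\E\omega$ may be very small, and \eqref{eq:weight} and \eqref{eq:wsb} have to be deduced from independence. We use a standard fact.

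\begin{Lemma}\label{lem:PZ}
Let $z_1,z_2,\dots$ be iid and symmetric, with $\E z_1^2\leq1$ and $\E|z_1|\geq\mu$. For every nonzero vector $t$, $P(|\sum_jt_jz_j|>\mu\|t\|_2/3)\geq\mu^2/8$.
\end{Lemma}

\begin{pf}
The sum is distributed as $\sum_jt_j\eps_j|z_j|$. By Jensen's inequality and Khintchine's inequality with its best constant, its $L_1$ norm is at least $\mu\|t\|_2/\sqrt2$. Its $L_2$ norm is at most $\|t\|_2$. Apply the Paley--Zygmund inequality at half of the $L_1$ norm.
\end{pf}

\begin{pf}[Proof of the first part of Theorem D]
Take $M=4KL/\mu$. When the other coordinates are fixed, $\omega$ is a nonincreasing function of $|x_j|$. Chebyshev's association inequality thus gives \eqref{eq:weight}.

Fix $\rho\geq M$. Conditionally on $\|X\|_\infty\leq\rho$, the coordinates of $X$ are independent copies of a variable $y$ with $\E y^2\leq1$. Since $\E x=0$ and $\E|x|\IND_{\{|x|>\rho\}}\leq1/\rho\leq\mu/4$, we have $\E|y|-|\E y|\geq\mu/2$. If $y'$ is an independent copy of $y$, then $z=(y-y')/2$ is symmetric, $\E z^2\leq1$ and $\E|z|\geq\E|y-\E y|/2\geq\mu/4$. Lemma~\ref{lem:PZ} and a union bound over the two copies show that for $t\in S^{n-1}$,
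$$
P\big(|\inr{X,t}|>\mu/12\ \big|\ \|X\|_\infty\leq\rho\big)\geq\mu^2/256 .
$$
As $\omega=\int_0^1\IND_{\{\|X\|_\infty\leq M/a\}}\,da$, integration gives \eqref{eq:wsb} with $u=\mu/12$ and $\beta=\mu^2/256$. Finally,
$$
m\geq N\,\E\frac{M}{M+\|X\|_\infty}\geq\frac{\mu\sqrt sM}{4}\cdot\frac N\cN=\Lambda sL\,\frac N\cN ,
$$
and the claim follows from Proposition~\ref{prop:upper}.
\end{pf}

\section{Proof of Theorem C and of the second part of Theorem D}\label{sec:lower}

In this section $A=\sqrt N\,\Gamma$. The bound $N\gtrsim sL$ is proved in \cite{FPRU} by comparing volumes: under ER($s$), the images of $e^{csL}$ sparse vectors are well separated in the norm whose unit ball is $AB_1^n$. We will show that when $N$ is too small, perturbations of small $\ell_1$ norm move these images into a few subspaces of dimension much smaller than $sL$, where there is no room for them. The perturbations use the columns that contain large entries. The observation that such columns obstruct recovery is due to \cite{LM}.

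To construct the perturbations we must solve a random linear system whose entries have only two moments, so no useful bound on the operator norm is available. We use the orthogonality of the terms of a determinant instead, an idea that appears in the work \cite{BCG} on the spectral radius.

\begin{Lemma}\label{lem:det}
Let $D={\rm diag}(D_1,\dots,D_d)$ be deterministic, with $\sigma^2=\sum_iD_i^{-2}\leq1/100$. Let $Y$ be a $d\times d$ random matrix with zero diagonal and let $g\in\R^d$ be a random vector. Assume that all the entries of $Y$ and $g$ are independent and centered, with $\E Y_{il}^2\leq1$ and $\E g_i^2\leq\rho^2$. Then the event $\Omega=\{\det(I+D^{-1}Y)\geq1/2\}$ has probability at least $19/20$, and $a=(D+Y)^{-1}g$ satisfies
$$
\E\,\IND_\Omega\,a_i^2\leq8\rho^2/D_i^2\qquad\text{for every }i.
$$
\end{Lemma}

\begin{pf}
Let $G=I+D^{-1}Y$. In the expansion of $\det G$, a permutation $\pi$ contributes $\pm\prod_{l:\pi(l)\neq l}Y_{l\pi(l)}/D_l$. Different permutations give products over different sets of independent centered variables, so the terms are orthogonal in $L_2$. At most $k!$ permutations move exactly a given set of $k$ indices, and
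$$
\sum_{|S|=k}\ \prod_{l\in S}D_l^{-2}\leq\sigma^{2k}/k!\,.
$$
Hence $\E(\det G-1)^2\leq\sum_{k\geq1}\sigma^{2k}\leq1/99$, and $P(\Omega^c)\leq4/99$.

By Cramer's rule, $a_i=\det G^{(i)}/\det G$ on $\Omega$, where $G^{(i)}$ is $G$ with its $i$-th column replaced by $D^{-1}g$. The terms of $\det G^{(i)}$ are orthogonal for the same reason. Given $\pi$, let $S=\{l\neq i:\pi(l)\neq l\}$. The term of $\pi$ has one random factor from each row in $S\cup\{i\}$, and exactly one of these factors involves $g$. Its second moment is thus at most $\rho^2D_i^{-2}\prod_{l\in S}D_l^{-2}$. At most $(|S|+1)!$ permutations lead to a given $S$, so
$$
\E(\det G^{(i)})^2\leq\rho^2D_i^{-2}\sum_{k\geq0}(k+1)\sigma^{2k}\leq2\rho^2D_i^{-2}.
$$
Since $(\det G)^{-2}\leq4$ on $\Omega$, the claim follows.
\end{pf}

The next definition covers the ensembles of both Theorem~C and Theorem~D.

\begin{Definition}
A random vector $X$ with $\max_j\|x_j\|_{L_2}\leq1$ is \textbf{marked} by a random index $J$ if $J$ is uniform on $\{1,\dots,n\}$ and there is a random element $W$ that determines $J$ and $x_J$, conditionally on which the coordinates $(x_j)_{j\neq J}$ are iid with second moment at most $1$.
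\end{Definition}

For a marked vector, $\E|x_J|\leq(\E\|X\|_2^2)^{1/2}\leq\sqrt n$. Also, $K\leq\sqrt se^{L/16}$ implies $KL\leq2\sqrt n$. For such $K$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\E\frac{1}{KL+|x_J|}\geq\frac{1}{3\sqrt n}.
\end{equation}

\begin{Proposition}\label{prop:lower}
There is an absolute constant $c>0$ with the following property. Let $X$ be marked by $J$, and let $2\leq s\leq n$, $\sqrt s\leq K\leq\sqrt se^{L/16}$ and $0<\gamma\leq1$. If $K>\sqrt s$, let $\cE$ be the event
\begin{equation}\label{eq:inclusion}
\gamma K\big(LB_1^N\cap s^{-1}B_\infty^N\big)\subset AB_1^n ,
\end{equation}
and if $K=\sqrt s$, let $\cE$ be the whole probability space. If
$$
N\,\E\frac{1}{KL+|x_J|}\leq c\gamma\sqrt s ,
$$
then $\cE$ and ER($s$) hold together with probability at most $1/4$.
\end{Proposition}

\begin{pf}
\emph{Step 1: conditioning.} By \eqref{eq:jensen}, $N\leq3c\gamma\sqrt{sn}$. If $L<30$ and $c$ is small, then $N<s$, so the kernel contains a nonzero $s$-sparse vector and ER($s$) fails. We may therefore assume that $L\geq30$ and $N\leq n/2$.

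Let $J_i$ and $W_i$ correspond to the $i$-th row. Let $I_*$ be the set of rows $i$ for which $J_i=J_l$ for some $l\neq i$. Then $\E|I_*|\leq N^2/n\leq9c^2\gamma^2s$. Put $\eta=10^{-5}\gamma$. If $c$ is small, Markov's inequality shows that with probability at least $7/8$,
\begin{equation}\label{eq:typical}
|I_*|\leq\eta s\qquad\text{and}\qquad\sum_{i=1}^N\frac1{KL+|A_{iJ_i}|}\leq\frac{\eta\sqrt s}{2}.
\end{equation}
From now on, condition on values of $W_1,\dots,W_N$ for which \eqref{eq:typical} holds. It suffices to bound the conditional probability by $1/8$.

Let $\zeta_i\in[-1,1]$ be the common mean of the unmarked entries in row $i$, and set $A'_{ij}=A_{ij}-\zeta_i$. The unmarked entries of $A'$ are independent and centered, with variance at most $1$. The numbers $R_i=|A'_{iJ_i}|$ are deterministic, and $\sum_i(KL+R_i)^{-1}\leq\eta\sqrt s$. Split the rows outside $I_*$ into $I_0$, where $R_i\leq KL$, and $I_1$, where $R_i>KL$. Then
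\begin{equation}\label{eq:rows}
|I_0|\leq2\eta\sqrt sKL,\qquad\sum_{i\in I_1}\frac1{R_i}\leq2\eta\sqrt s,\qquad\sum_{i\in I_1}\frac1{R_i^2}\leq2\eta .
\end{equation}

\emph{Step 2: a separated family.} Let $r=\lfloor s/2\rfloor\geq s/3$. By \cite[Lemma~10.12]{FR}, a set of size $n'>r$ has at least $(n'/4r)^{r/2}$ subsets of size $r$ whose pairwise intersections have fewer than $r/2$ elements. Apply this to the complement of $\{J_1,\dots,J_N\}$, for which $n'\geq n/2$. Let $\cV$ consist of the vectors $r^{-1}\sum_{j\in S}e_j$, where $S$ runs over these subsets. Then
\begin{equation}\label{eq:family}
\log|\cV|\geq\frac s6\log\frac{n}{4s}\geq\frac{sL}{12}.
\end{equation}
Every $v\in\cV$ has $\|v\|_1=1$ and $\|v\|_2^2=1/r$. Distinct $v,v'\in\cV$ satisfy $v-v'\in\Sigma_s$ and $\|v-v'\|_1>1$.

\emph{Step 3: eliminating the rows in $I_1$.} The matrix $(A'_{iJ_l})_{i,l\in I_1}$ has diagonal entries $\pm R_i$, and its other entries are unmarked. For $v\in\cV$, the vector $g=(A'v)_{I_1}$ is independent of this matrix and has independent centered coordinates of variance at most $1/r$. Lemma~\ref{lem:det} applies, and its event $\Omega$ does not depend on $v$. On $\Omega$ we obtain a vector $a(v)\in\R^n$, supported on $\{J_l:l\in I_1\}$, for which
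$$
y(v)=A'\big(v-a(v)\big)\quad\text{vanishes on }I_1 .
$$
Set $a(v)=0$ outside $\Omega$. (If $I_1$ is empty, $a(v)=0$ and $\Omega$ is the whole space.) By Lemma~\ref{lem:det} and \eqref{eq:rows},
$$
\E\|a(v)\|_1\leq\sqrt{8/r}\cdot2\eta\sqrt s\leq10\eta\qquad\text{and}\qquad\E\|a(v)\|_2^2\leq1/r .
$$

\emph{Step 4: the rows in $I_0$.} A row $i\in I_0$ is independent of $a(v)$. The supports of $v$ and $a(v)$ are disjoint, and neither contains $J_i$. Thus $\E y_i(v)^2\leq2/r\leq6/s$. Put $H(v)=\{i\in I_0:|y_i(v)|>\gamma K/(8s)\}$. Then
$$
\E\|y(v)_{I_0}\|_1\leq5\eta KL\qquad\text{and}\qquad\E|H(v)|\leq400\,|I_0|s/(\gamma K)^2 .
$$
Call $v$ \emph{good} if
$$
\|a(v)\|_1\leq\frac18,\qquad\|y(v)_{I_0}\|_1\leq\frac{\gamma KL}8,\qquad|H(v)|\leq d,
$$
where $d=\min\{|I_0|,\lfloor40000\,|I_0|s/(\gamma K)^2\rfloor\}$. By Markov's inequality, each of these conditions fails with probability at most $1/100$. By Markov's inequality once more, with probability at least $1-6/100-1/20>7/8$ the event $\Omega$ occurs and at least half of the vectors in $\cV$ are good. We show that in this case $\cE$ and ER($s$) cannot both hold.

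\emph{Step 5: comparing volumes.} Suppose that both hold, and let $v$ be good. If $K>\sqrt s$, then \eqref{eq:inclusion} provides $b(v)$ with $\|b(v)\|_1\leq1/8$ and $Ab(v)=y(v)_{I_0\setminus H(v)}$. If $K=\sqrt s$, then $d=|I_0|$ and we take $b(v)=0$. Let $h(v)=v-a(v)-b(v)$, so that $\|h(v)-v\|_1\leq1/4$. The range of $A-A'$ is spanned by $\zeta=(\zeta_i)_{i=1}^N$. In both cases, therefore,
$$
Ah(v)\in\R^{H\cup I_*}+\R\zeta\qquad\text{for some }H\subset I_0\text{ with }|H|=d .
$$

Equip the range of $A$ with the norm $\|z\|_A=\min\{\|t\|_1:At=z\}$. By ER($s$), $\|A(v-v')\|_A=\|v-v'\|_1>1$ for distinct $v,v'\in\cV$. The points $Ah(v)$ thus have norm at most $5/4$ and mutual distances larger than $1/2$. The balls of radius $1/4$ around them are disjoint and lie in the ball of radius $3/2$. Hence a subspace of dimension $\ell$ contains at most $6^\ell$ of these points, and
$$
\frac{|\cV|}{2}\leq\binom{|I_0|}{d}6^{\,d+|I_*|+1}\leq6\exp\big(4\sqrt{d|I_0|}+2\eta s\big).
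$$
Here we used $d\leq|I_0|$ and $d\log(e|I_0|/d)\leq2\sqrt{d|I_0|}$. By \eqref{eq:rows},
$$
\sqrt{d|I_0|}\leq\frac{200\,|I_0|\sqrt s}{\gamma K}\leq\frac{400\,\eta sL}{\gamma}=\frac{sL}{250}.
$$
It follows that $\log|\cV|\leq\log12+sL/50$. Since $sL\geq60$, this contradicts \eqref{eq:family}.
\end{pf}

\begin{pf}[Proof of Theorem C]
We modify the ensemble of \cite{LM} so that every row contains exactly one large entry. Let
$$
R=\min_{2\leq q\leq p}(q/2)^\alpha n^{1/q}\leq\sqrt n .
$$
For $q\leq p\leq\log n$ we have $n^{1/q-1/p}\geq e^{p/q-1}\gtrsim_\alpha(p/q)^\alpha$, and hence $R\gtrsim_\alpha p^\alpha n^{1/p}$. Let $J$ be uniform on $\{1,\dots,n\}$ and set
$$
x_j=\frac{\eps_j(1+R\IND_{\{J=j\}})}{\sigma},\qquad\text{where }\sigma^2=1+\frac{2R+R^2}{n}\in[1,4].
$$
The vector $X$ is symmetric and has identity covariance. For $2\leq q\leq p$, $\|x_j\|_{L_q}\leq1+Rn^{-1/q}\leq2q^\alpha$. Given $J$, $\inr{X,t}$ is a Rademacher sum whose coefficients have Euclidean norm at least $\|t\|_2/2$. Lemma~\ref{lem:PZ} with $\mu=1$ gives the small-ball condition with $u=1/6$ and $\beta=1/8$.

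The vector $X$ is marked by $J$, with $W=(J,\eps_J)$, and $|x_J|\geq R/2$. By Proposition~\ref{prop:lower} with $K=\sqrt s$ and $\gamma=1$, ER($s$) has probability at most $1/4$ whenever $N\leq c(sL+\sqrt sR/2)$.
\end{pf}

To obtain the factor $\Lambda$ in Theorem~D, we still need the inclusion \eqref{eq:inclusion}. We deduce it from lower bounds on one-dimensional tails by a VC argument, following the approach to random polytopes in \cite{GKKMR}.

\begin{Lemma}\label{lem:inclusion}
There is an absolute constant $c>0$ with the following property. Let $X$ be as in Theorem~D, and assume that $\Lambda>8$ and $N\leq c\mu^4\sqrt{sn}$. Then with probability at least $7/8$, \eqref{eq:inclusion} holds with $K=\Lambda\sqrt s$ and $\gamma=\mu/1536$.
\end{Lemma}

\begin{pf}
Let $z=(x-x')/2$, where $x'$ is an independent copy of $x$. Then $z$ is symmetric, $\E z^2\leq1$ and $\E|z|\geq\mu/2$. By the minimality of $\Lambda$, there is $1\leq\tau\leq L/8$ with $P(|x|>K\tau/2)>e^{-\tau}/s$. Put $R=K\tau/8$. The assumption $\Lambda>8$ and Chebyshev's inequality give
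\begin{equation}\label{eq:R}
s\leq R^2\leq se^\tau,\qquad P(|z|>R)\geq P(|x|>4R)\,P(|x'|\leq2R)\geq\frac{3e^{-\tau}}{4s}.
\end{equation}

The vectors $Z_l=A(e_{2l-1}-e_{2l})/2$, for $1\leq l\leq n'=\lfloor n/2\rfloor$, belong to $AB_1^n$. They are independent copies of a vector $Z=(z_i)_{i=1}^N$ whose coordinates are independent copies of $z$. Half-spaces in $\R^N$ form a class of VC dimension $N+1$, so (see \cite[Chapters~2.6 and 2.14]{VW})
$$
\E\sup_{w\in\R^N}\Big|\frac1{n'}\sum_{l=1}^{n'}\IND_{\{\inr{w,Z_l}>1\}}-P(\inr{w,Z}>1)\Big|\lesssim\sqrt{N/n}\lesssim\sqrt c\,\mu^2e^{-L/4}.
$$
If $c$ is small, then with probability at least $7/8$ every $w$ in the polar of $AB_1^n$ satisfies
\begin{equation}\label{eq:polar}
P(\inr{w,Z}>1)<\mu^2e^{-L/4}/64 .
\end{equation}

Let $k=\lceil L/(24\tau)\rceil$. We claim that if $w$ satisfies \eqref{eq:polar}, then the sum of the $sk$ largest numbers $|w_i|$ is at most $8s/(\mu R)$. Condition \eqref{eq:polar} is invariant under permutations and changes of sign, so we may assume that $w_1\geq w_2\geq\dots\geq0$. If $sk>N$, extend $w$ by zeros and $Z$ by further independent copies of $z$. Lemma~\ref{lem:PZ} and symmetry show that \eqref{eq:polar} forces $\|w\|_2\leq6/\mu$.

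Consider disjoint sets of indices $S_l$, each of size at most $s$. By \eqref{eq:R}, $S_l$ contains an index with $|z_i|>R$ with probability at least $3|S_l|e^{-\tau}/(8s)$, and these events are independent. Suppose that they all occur, condition on $(|z_i|)$, and select one such index in each set. Each selected variable is positive with probability $1/2$. Independently, the remaining terms of $\inr{w,Z}$ have a nonnegative sum with probability at least $1/2$. Therefore
\begin{equation}\label{eq:blocks}
P\Big(\inr{w,Z}\geq R\sum_l\min_{i\in S_l}w_i\Big)\geq\frac12\prod_l\frac{|S_l|e^{-\tau}}{6s}.
\end{equation}

First take the $k$ consecutive blocks of length $s$ in $\{1,\dots,sk\}$. Since $6\leq e^{2\tau}$, the right-hand side of \eqref{eq:blocks} is at least $e^{-\tau-3\tau(k-1)}/12\geq e^{-L/4}/12$. By \eqref{eq:polar}, $\sum_{l\leq k}w_{ls}\leq1/R$. Next take the single set $\{1,\dots,\ell\}$, where $\ell=\lceil s^2/R^2\rceil\leq s$. By \eqref{eq:R}, the right-hand side is now at least $e^{-2\tau}/12\geq e^{-L/4}/12$, so $w_\ell\leq1/R$. Altogether,
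$$
\sum_{i\leq sk}w_i\leq\sqrt{\ell-1}\,\|w\|_2+sw_\ell+s\sum_{l<k}w_{ls}\leq\Big(\frac6\mu+2\Big)\frac sR\leq\frac{8s}{\mu R},
$$
as claimed.

Consequently, if $\|y\|_\infty\leq\mu R/(8s)$ and $\|y\|_1\leq\mu Rk/8$, then $\inr{w,y}\leq1$ for every $w$ in the polar of $AB_1^n$. By the bipolar theorem, $y\in AB_1^n$. Since $R\geq K/8$ and $Rk\geq KL/192$, the inclusion \eqref{eq:inclusion} follows.
\end{pf}

\begin{pf}[Proof of the second part of Theorem D]
To break ties, let $U_1,\dots,U_n$ be independent uniform variables on $[0,1]$ that are independent of $X$. Let $J$ be the index of the lexicographically largest pair $(|x_j|,U_j)$, and let $W=(J,x_J,U_J)$. Given $W$, the other coordinates are iid, each conditioned on its pair being smaller than $(|x_J|,U_J)$. This conditioning does not increase the second moment. Hence $X$ is marked by $J$, and $|x_J|=\|X\|_\infty$.

If $\Lambda\leq8$, then $\E(\sqrt sL+|x_J|)^{-1}\leq8\sqrt s/\cN$, and the claim follows from Proposition~\ref{prop:lower} with $K=\sqrt s$ and $\gamma=1$.

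If $\Lambda>8$, take $K=\Lambda\sqrt s\leq\sqrt se^{L/16}$ and $\gamma=\mu/1536$. Then $\E(KL+|x_J|)^{-1}=\sqrt s/\cN$, and $\cN\leq3\sqrt{sn}$ by \eqref{eq:jensen}. If $c_2$ is a small enough multiple of $\mu^4$, both Proposition~\ref{prop:lower} and Lemma~\ref{lem:inclusion} apply. The probability of ER($s$) is then at most $1/4+1/8$.
\end{pf}

\section{Consequences for noisy measurements}\label{sec:noise}

Error bounds for the LASSO and the Dantzig selector are usually expressed through the Restricted Eigenvalue Condition \cite{BRT} or the Compatibility Condition \cite{BG}. Both ask for a lower bound on $\|\Gamma t\|_2$ in the cone
$$
{\cal C}(S,c_0)=\{t\in\R^n:\|t_{S^c}\|_1\leq c_0\|t_S\|_1\},\qquad c_0\geq1 .
$$
The first compares $\|\Gamma t\|_2$ with the Euclidean norm of a restriction of $t$, and the second compares it with $\|t_S\|_1/\sqrt{|S|}$. Each of the corresponding constants is therefore at least
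$$
\kappa(S,c_0)=\min\{\|\Gamma t\|_2:t\in{\cal C}(S,c_0)\cap S^{n-1}\},
$$
and each vanishes when $\kappa(S,c_0)$ does. In \cite[Theorem~E]{LM}, the two conditions were established under $\log n$ moments. The estimate \eqref{eq:cone} gives them under the present assumptions.

\begin{main}{E}
Under the assumptions of Theorem~A or of Theorem~B, and with the probability stated there, the following hold.
\begin{enumerate}
\item $\kappa(S,c_0)\geq u\beta/32$ for every nonempty $S$ with $(1+c_0)^2|S|\leq4s$.
\item Let $x_0\in\R^n$ and $\|y-\Gamma x_0\|_2\leq\delta$, and let $\hat x$ minimize $\|t\|_1$ subject to $\|y-\Gamma t\|_2\leq\delta$. Then for every $S$ with $|S|\leq s/4$,
$$
\|\hat x-x_0\|_2\leq\max\Big\{\frac{2\|(x_0)_{S^c}\|_1}{\sqrt s},\frac{64\,\delta}{u\beta}\Big\}.
$$
\end{enumerate}
In the situation of Theorem~C or of the second part of Theorem~D, with probability at least $1/2$ there is a set $S$ with $|S|\leq s$ and $\kappa(S,1)=0$.
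\end{main}

\begin{pf}
A unit vector $t\in{\cal C}(S,c_0)$ has $\|t\|_1\leq(1+c_0)\sqrt{|S|}\leq2\sqrt s$, so the first claim follows from \eqref{eq:cone}.

For the second, let $h=\hat x-x_0$. Since $\|\hat x\|_1\leq\|x_0\|_1$,
$$
\|h\|_1\leq2\|h_S\|_1+2\|(x_0)_{S^c}\|_1\leq\sqrt s\|h\|_2+2\|(x_0)_{S^c}\|_1 .
$$
If $\|h\|_2>2\|(x_0)_{S^c}\|_1/\sqrt s$, then $h/\|h\|_2\in T_s$, and \eqref{eq:cone} gives $u\beta\|h\|_2/32\leq\|\Gamma h\|_2\leq2\delta$.

Finally, suppose that ER($s$) fails. Then there are $x_0\in\Sigma_s$, with support $S$, and $0\neq h\in\ker\Gamma$ for which $\|x_0+h\|_1\leq\|x_0\|_1$. Such an $h$ belongs to ${\cal C}(S,1)$, and hence $\kappa(S,1)=0$.
\end{pf}

\end{document}
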